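\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\RatCurves}{RatCurves}

\begin{document}

\title[Generalized polarized manifolds of large nef value]
{A short proof of the classification of generalized polarized
manifolds of large nef value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be an ample vector bundle of rank $r$ on a complex projective
$n$-fold $M$, and let $\tau$ be the nef value of $(M,\det\cE)$.
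We give a short proof of Ohno's classification of the pairs with
$\tau\geq 1$ and $\tau r\geq n-2$. The proof follows the splitting type
of $\cE$ along one family of rational curves. It needs no extremal
contraction of $\PP(\cE)$, no numerical characterization of quadrics,
and none of the earlier classifications for $r\geq n-2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\cE)$ consist of a complex projective manifold of dimension $n$
and an ample vector bundle of rank $r$. Its \emph{nef value}
$\tau=\tau(M,\det\cE)$ is the least real $t$ for which $K_M+t\det\cE$
is nef. Pairs with large $\tau$ are rare, and Ohno
\cite[Theorem 1.3]{Oh} listed them as follows. We keep his numbering.

In the list, $C$ is a smooth projective curve, $A$ is an ample line
bundle, $H$ is the tautological line bundle of $\PP(\cF)$, and $D$ is
the exceptional divisor of $\psi$. A \emph{$\PP^m$-fibration} is a
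$\PP^m$-bundle in the \'etale (hence also the complex) topology.

\begin{thm}\label{main}
If $\tau\geq1$ and $\tau r\geq n-2$, then $(M,\cE)$ belongs to one of
the classes below. In \textup{(17)--(27)} one has $\tau r=n-2$.
\begin{enumerate}
\item $(\PP^n,\cO(1)^{\oplus r})$; $\tau r=n+1$.
\item $(\QQ^n,\cO(1)^{\oplus r})$; $\tau r=n$.
\item $(\PP^n,T_{\PP^n})$; $\tau r=n$.
\item $(\PP^n,\cO(2)\oplus\cO(1)^{\oplus(r-1)})$; $\tau r=(n+1)r/(r+1)$.
\item $\psi:M=\PP(\cF)\to C$, and $\cE\cong H\otimes\psi^*\cG$ with
 $\cG$ ample; $\tau r=n$.
\item $\Pic M=\mathbb{Z}A$, $-K_M=(n-1)A$, $\cE\cong A^{\oplus r}$;
 $\tau r=n-1$.
\item $\rho(M)=1$, $r=n-1$, $-K_M=\det\cE$; $\tau r=n-1$.
\item There are an elementary contraction $\psi:M\to C$ and a
 $\psi$-ample line bundle $\cO_M(1)$ embedding every fiber as a quadric,
 and $\cE\cong\cO_M(1)\otimes\psi^*\cG$ with $\cG$ ample; $\tau r=n-1$.
\item $M=\PP(\cF)\to C$, and $\cE$ is $T_{\PP^{n-1}}$ on every fiber;
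 $\tau r=n-1$.
\item $\psi:M=\PP(\cF)\to C$, and there is an exact sequence
 \[0\to H^{\otimes2}\otimes\psi^*\cL\to\cE\to H\otimes\psi^*\cG\to0\]
 with $\cL$, $\cG$ bundles of ranks $1$, $r-1$; $\tau r=nr/(r+1)$.
\item $M$ is a $\PP^{n-2}$-fibration over a smooth projective surface,
 and $\cE$ is $\cO(1)^{\oplus r}$ on every fiber; $\tau r=n-1$.
\item $\tau r=n-1$, $\psi:M\to M'$ blows up finitely many points of a
 projective manifold, $\cE\cong\psi^*\cE'(-D)$ with $\cE'$ ample, and
 one of the following holds:
 \begin{enumerate}
 \item $\tau(M',\det\cE')r<n-1$;
 \item $(M',\cE')\cong(\PP^3,\cO(2)^{\oplus r})$ with $r\leq2$;
 \item $(M',\cE')\cong(\PP^2,\cO(3))$;
 \item $n=2$ and $(M',\cE')$ is as in \textup{(10)}.
 \end{enumerate}
\item $(\PP^n,\cO(3)\oplus\cO(1)^{\oplus(r-1)})$; $\tau r=(n+1)r/(r+2)$.
\item $(\PP^n,\cO(2)^{\oplus2}\oplus\cO(1)^{\oplus(r-2)})$;
 $\tau r=(n+1)r/(r+2)$.
\item $(\QQ^n,\cO(2)\oplus\cO(1)^{\oplus(r-1)})$; $\tau r=nr/(r+1)$.
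\item $(\QQ^4,\mathbf{E}(2))$ with $\mathbf{E}$ a spinor bundle;
 $\tau r=8/3$.
\item $\rho(M)=1$, $-K_M=(n-2)A$, $\cE\cong A^{\oplus r}$.
\item $\rho(M)=1$, $r=n-2$, $-K_M=\det\cE$.
\item A general fiber $F$ of an elementary contraction $M\to C$ has
 $-K_F=(n-2)A$ and $\cE_F\cong A^{\oplus r}$.
\item $r=n-2$, and a general fiber $F$ of an elementary contraction
 $M\to C$ has $-K_F=\det\cE_F$.
\item A general fiber $F$ of an elementary contraction onto a smooth
 projective surface has $(F,\cE_F)\cong(\QQ^{n-2},\cO(1)^{\oplus r})$.
\item $r=n-2$, $M$ is a $\PP^{n-2}$-fibration over a smooth projective
 surface, and $\cE$ is $T_{\PP^{n-2}}$ on every fiber.
\item The same, with $\cO(2)\oplus\cO(1)^{\oplus(n-3)}$ in place of
 $T_{\PP^{n-2}}$.
\item There is an elementary contraction onto a normal projective
 threefold with rational Gorenstein singularities, and
 $(F,\cE_F)\cong(\PP^{n-3},\cO(1)^{\oplus r})$ for all but finitely
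 many fibers $F$.
\item $r=n-2$, $\psi:M\to M'$ blows up a point of a projective manifold,
 and for a vector bundle $\cE'$ on $M'$ there is an exact sequence
 \[0\to\psi^*\cE'(-2D)\to\cE\to\cO_D(-D)^{\oplus(n-3)}\to0.\]
\item There is a divisorial elementary contraction $\psi$ with
 $\cE_D\cong\cO(1)^{\oplus r}$, where $(D,\cO_D(D))$ is
 $(\PP^{n-1},\cO(-2))$ or a possibly singular quadric with $\cO(-1)$.
\item $\psi:M\to M'$ blows up a smooth curve in a projective manifold,
 and $\cE\cong\psi^*\cE'(-D)$ for a vector bundle $\cE'$ on $M'$.
\end{enumerate}
\end{thm}

The lower bounds on $r$ recorded in \cite{Oh} for (4), (10) and
(13)--(15) are the hypothesis $\tau r\geq n-2$ rewritten.

We place the theorem among earlier results. For $r=1$ it goes back to
Ionescu \cite{Io} and Fujita \cite{F1}. Higher ranks were first treated
one at a time: $r\geq n$ by Ye--Zhang \cite{YZ}, Peternell \cite{Pe} and
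Fujita \cite{F3}; $r=n-1$ in \cite{YZ}, by
Peternell--Szurek--Wi\'sniewski \cite{PSW} and by
Andreatta--Ballico--Wi\'sniewski \cite{ABW}; and $r=n-2$ by Maeda
\cite{Ma} and Andreatta--Mella \cite{AM}. Ohno's proof extends the
method of \cite{PSW}. Its main part, \cite[\S\S8--19]{Oh}, compares the
extremal rays of $M$ and $\PP(\cE)$ and examines the possible fibers of
the second contraction of $\PP(\cE)$. Andreatta and Novelli \cite{AN}
also classify the pairs with $\tau r\geq n-2$, in a much shorter paper.
We have seen only its abstract, so we cannot compare the two arguments
step by step, and we claim no priority for the general plan of working
with rational curves on $M$.

Some comments on the present proof are in order. First, one inequality
reduces the fiber type case to four numerical possibilities
(\S\ref{overview}). The argument of Andreatta--Wi\'sniewski
\cite[Proposition 1.2]{AW} settles the first of them. We run it on $M$
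rather than on a fiber, which removes Ohno's induction and his
classification of fibers of higher Picard number.

Second, two of the four possibilities carry the real difficulty. They
could be dispatched by quoting the list of bundles in \cite{PSW}
together with the numerical characterization of quadrics, stated by
Miyaoka \cite{Mi} and proved by Dedieu--H\"oring \cite{DH}, who point
out a gap in \cite{Mi}. We use neither. Their place is taken by two
elementary arguments: a Chern class identity (Lemma~\ref{chern}) and the
intersection of two cones of rational curves (Lemma~\ref{cones}). We
have not met these two arguments elsewhere. Their framework, the
``standard construction'' for uniform bundles and the factorization of
Chern polynomials, is classical; see \cite[I.3]{OSS}, \cite{MOS}, and
\cite{Ka} for its use on pairs with $-K_M=\det\cE$.

Finally, like Ohno, we use the characterization of $\PP^n$ in \cite{CMS}
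and the description of long birational rays in \cite{AO}. Neither
statement involves a vector bundle. Section~\ref{birational} follows the
lines of \cite{Oh}, and the use of Tsen's theorem and of a local Galois
cover in \S\ref{prefib} comes from \cite{ABW,Oh}. No result of \cite{Oh}
or \cite{AN} is assumed.

\subsection*{Notation and conventions}
The ground field is $\mathbb{C}$. We write $\QQ^m$ for a smooth quadric
of dimension $m$ (a conic if $m=1$), $\PP(\cG)$ for the bundle of
one-dimensional quotients of $\cG$, and $\cG_X$ for a restriction. The
\emph{type} of a bundle on a rational curve is the list of the degrees
of its summands on the normalization. A \emph{family} on $M$ is an
irreducible component $V$ of $\RatCurves^n(M)$ \cite[II.2]{K2}. It is
\emph{covering} if its members sweep out a dense subset. For a line
bundle $L$, we let $L.V$ be its degree on a member.

\section{Preliminaries}\label{prelim}
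We use basic Mori theory and the theory of rational curves freely
\cite{KM,K2}. In particular, a Fano $m$-fold is simply connected, has
$\chi(\cO)=1$, and is covered by rational curves of anticanonical degree
at most $m+1$; numerically equivalent line bundles on it are isomorphic.
If $\psi:M\to S$ contracts an extremal ray $R$, the contraction theorem
gives, for any effective divisor $D$ on $M$,
\begin{equation}\label{pullback}
D.R=0\ \Longrightarrow\
D\text{ is the pull-back of an effective Cartier divisor on }S.
\end{equation}
We also quote the following results.

\begin{thm}\label{char}
Let $X$ be a projective variety of dimension $m$ and $A$ an ample line
bundle on $X$.
\begin{enumerate}
\item \textup{\cite{KO}} If $X$ is smooth and $-K_X=(m+1)A$, resp.\
 $mA$, then $(X,A)$ is $(\PP^m,\cO(1))$, resp.\ $(\QQ^m,\cO(1))$.
\item \textup{\cite[\S4]{F2}} One has $h^0(A)\leq m+A^m$, and equality
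 forces $A$ to be very ample.
\item \textup{\cite[Corollary 0.4]{CMS}} If $X$ is a Fano manifold and
 all rational curves through a general point have anticanonical degree
 at least $m+1$, then $X\cong\PP^m$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Sa,EHS}]\label{uniform}
A bundle of rank $r\leq m$ on $\PP^m$ with the same type on all lines is
a sum of line bundles or a twist of $T_{\PP^m}$ or $\Omega_{\PP^m}$. In
particular, if the type is $(2,1,\dots,1)$, it is
$\cO(2)\oplus\cO(1)^{\oplus(r-1)}$ or $T_{\PP^m}$.
\end{thm}

\begin{thm}\label{ao}
Let $\psi:M\to M'$ be a birational elementary contraction of a
projective $n$-fold, with exceptional locus $D$. Let $l$ be the least
anticanonical degree of a contracted rational curve.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1 and \S5]{AO}} If $l\geq n-1$, then
 $l=n-1$ and $\psi$ blows up a point of a manifold. If $l=n-2$, then
 $\psi$ blows up a smooth curve in a manifold, or $(D,\cO_D(D))$ is
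 $(\PP^{n-1},\cO(-2))$ or an integral quadric with $\cO(-1)$.
\item \textup{\cite{Is}} If $\psi$ blows up a submanifold of a manifold,
 a vector bundle trivial on all fibers of $\psi$ is the pull-back of a
 vector bundle on $M'$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[IV.4.16, IV.3.13.3]{K2}}]\label{quotient}
Let a projective manifold $X$ be covered by irreducible rational curves
parametrized by a proper variety. Call two points equivalent if a chain
of these curves joins them. Then some dense open subset of $X$ has a
proper morphism whose fibers are equivalence classes. Every curve in a
class is numerically proportional in $X$ to the given curves.
\end{thm}

The next lemma is a relative form of \cite[Proposition 1.2]{AW}.

\begin{lemma}\label{aw}
Let $\psi:M\to S$ contract an extremal ray $R$, and let $V$ be a proper
covering family with class in $R$. If a bundle $\cG$ of rank $k$ on $M$
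has type $(1,\dots,1)$ on all members of $V$, then on a general fiber
$F$ we have $\cG_F\cong A^{\oplus k}$ for some $A\in\Pic F$.
\end{lemma}
\begin{proof}
Let $q:M^\circ\to Z$ be given by Theorem~\ref{quotient}, with $Z$ shrunk
to be affine. We claim that $F$ is a single class. Otherwise it contains
two fibers $X,X'$ of $q$. A function on $Z$ vanishing at $q(X')$ but not
at $q(X)$ defines an effective divisor on $M$ that contains $X'$ and
misses $X$. It has degree zero on $V$, and this contradicts
\eqref{pullback}.

Let $\pi:P=\PP(\cG)\to M$ have tautological bundle $L$, and put
\[\xi=-K_{P/M}=kL-\pi^*\det\cG.\]
The quotients $\cO(1)^{\oplus k}\to\cO(1)$ lift the members of $V$ to
curves of $\xi$-degree zero. These cover $P$ and are parametrized by a
$\PP^{k-1}$-fibration over $V$. Let $Y$ be a general class for them. By
Theorem~\ref{quotient} and generic smoothness, $Y$ is a manifold with
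trivial normal bundle, and $\xi_Y\equiv0$. Chains can be lifted from any
starting point, so $Y$ maps onto a general fiber $F$. This map is finite
because $\xi$ is $\pi$-ample, and it is \'etale because
$K_Y-\pi^*K_F=-\xi_Y\equiv0$. As $F$ is Fano, it is an isomorphism.

Thus $Y$ defines a quotient $\cG_F\to A$ with $kA\equiv\det\cG_F$, a
condition that determines $A$. The classes through $k$ general points of
one fiber of $\pi$ give a map $\cG_F\to A^{\oplus k}$ that is invertible
at one point. The two determinants agree, so it is an isomorphism.
\end{proof}

We shall use the following remark three times. Let $p:W\to B$ be a
$\PP^1$-bundle over a variety, with a section $\sigma\cong B$. The line
bundle $N=\cO(\sigma)\otimes p^*\cO_\sigma(-\sigma)$ has degree one on
the fibers and is trivial on $\sigma$. If $\cG$ has type $(d,\dots,d)$
on every fiber, then $\cG\otimes N^{-d}$ comes from $B$, and so
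\begin{equation}\label{ruled}
\cG\cong N^{d}\otimes p^*(\cG_\sigma).
\end{equation}

\begin{lemma}\label{trivial}
Let $X$ be $\PP^m$, or an integral quadric of dimension $m\geq2$. A
bundle that is trivial on all lines of $X$ is trivial. On $\PP^m$ it is
enough to test the lines through one point.
\end{lemma}
\begin{proof}
If $X$ is $\PP^m$ or a singular quadric, blow up the given point or a
singular point. The pull-back of the bundle is trivial by \eqref{ruled},
and $X$ is normal, so the bundle is trivial. For $\QQ^2$ apply
\eqref{ruled} to a ruling. For $\QQ^m$ with $m\geq3$, twist by $\cO(1)$
and apply Lemma~\ref{aw}.
\end{proof}

\section{An overview of the proof of Theorem~\ref{main}}\label{overview}
From now on $\tau\geq1$ and $\tau r\geq n-2$. By the cone theorem there
is an extremal ray $R$ with $(K_M+\tau\det\cE).R=0$. Let $\psi:M\to S$
be its contraction. A rational curve in $R$ has $\det\cE$-degree $r+a$
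for some integer $a\geq0$, and its anticanonical degree $\delta$
satisfies
\begin{equation}\label{basic}
\delta=\tau(r+a)\geq n-2+a.
\end{equation}
If $a\geq1$, equality forces $\tau=1$ and $r=n-2$. By ampleness, the
type of $\cE$ is $(1,\dots,1)$ if $a=0$ and $(2,1,\dots,1)$ if $a=1$.
All the values of $\tau r$ in Theorem~\ref{main} are read off from
$\tau r=\delta r/(r+a)$, and we do not repeat them.

The birational case is treated in \S\ref{birational}. Suppose that
$\psi$ is of fiber type. Put $s=\dim S$ and $m=n-s$, and let $F$ be a
general fiber, a Fano $m$-fold. Only finitely many families in $R$ have
anticanonical degree at most $m+1$, and one of them is covering. Fix a
covering family $V$ in $R$ of least degree, and let $\delta$ and $a$
refer to its members. We have:
\begin{itemize}
\item $2\leq\delta\leq m+1$.
\item If $\delta=m+1$, then $F\cong\PP^m$ and $\det\cE_F=\cO(r+a)$.
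 Indeed, the families of smaller degree miss a general point, so
 Theorem~\ref{char}(3) applies.
\item If $a<r$, then $V$ is proper. Indeed, a sum of two or more
 rational curves has $\det\cE$-degree at least $2r$.
\end{itemize}

When $\tau=1$ and $(s,r)$ is $(0,n-1)$, $(0,n-2)$ or $(1,n-2)$, we are
already in case (7), (18) or (20). We set these aside.

\begin{lemma}\label{four}
In the remaining fiber type cases one of the following holds:
\begin{enumerate}
\item[(I)] $a=0$, $\cE_F\cong A^{\oplus r}$ and $-K_F=\delta A$, where
 $n-2\leq\delta\leq m+1$;
\item[(II)] $a=1$, $\delta=m+1$, $F\cong\PP^m$, $r\leq m$ and $s\leq2$,
 with $r=m$ if $s=2$;
\item[(III)] $a=2$, $\delta=n+1$, $M\cong\PP^n$ and $r\leq n-2$;
\item[(IV)] $a=1$, $\delta=n$, $s=0$ and $r\leq n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a=0$, Lemma~\ref{aw} gives (I). Let $a\geq1$. If equality holds in
\eqref{basic}, then $\tau=1$ and $r=n-2$, so $s\geq2$. Now
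$\delta\leq n-s+1$ gives (II) with $s=2$. Otherwise
$n-1+a\leq\delta\leq n+1-s$, so $(a,\delta,s)$ is $(1,n+1,0)$,
$(1,n,1)$, $(2,n+1,0)$ or $(1,n,0)$. Finally $r\leq\delta-a$, with
equality only if $\tau=1$.
\end{proof}

We finish the case $s=0$ in \S\ref{point} and the case $s>0$ in
\S\ref{positive}.

\section{The case $\psi$ is birational}\label{birational}
Let $\delta$ and $a$ refer to a rational curve of least degree in $R$.
By \eqref{basic}, Theorem~\ref{ao}(1) applies. In each of its cases,
adjunction shows that the lines in the nontrivial fibers have degree
$\delta$.

Suppose that $\delta=n-2$. Then $a=0$, and $\cE$ is $\cO(1)^{\oplus r}$
on each nontrivial fiber by Lemma~\ref{trivial}. We obtain (26), or
(27) after applying Theorem~\ref{ao}(2) to $\cE(D)$.

Suppose that $\delta=n-1$, so that $\psi:M\to M'$ blows up a point $z$
and $a\leq1$. If $a=1$, then $r=n-2$ and
$\cE_D\cong\cO(2)\oplus\cO(1)^{\oplus(r-1)}$ by Theorem~\ref{uniform}.
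The kernel $\cK$ of $\cE\to\cO_D(1)^{\oplus(r-1)}$ is locally free, and
restriction to $D$ gives
\[0\to\cO_D(1)^{\oplus(r-1)}\otimes\cO(-D)\to\cK_D\to\cO_D(2)\to0.\]
Hence $\cK_D\cong\cO(2)^{\oplus r}$. So $\cK(2D)$ descends to $M'$, and
we obtain (25).

If $a=0$, then $\tau r=n-1$, and $\cE\cong\psi^*\cE'(-D)$ by
Lemma~\ref{trivial} and Theorem~\ref{ao}(2). We check that $\cE'$ is
ample by Seshadri's criterion. The manifold $\PP(\cE)$ is the blow-up of
$\PP(\cE')$ along the fiber $\Pi$ over $z$. If $\tilde D$ is the
exceptional divisor, the tautological bundle $L'$ pulls back to
$L+\tilde D$ with $L$ ample. Choose $0<\epsilon\leq1$ bounding all
Seshadri constants of $L$ from below. Let $y$ be a point of a curve
$\Gamma'\subset\PP(\cE')$. If $\Gamma'\subset\Pi$, then
$L'.\Gamma'\geq\mult_y\Gamma'$. Otherwise
$L'.\Gamma'=L.\Gamma+\tilde D.\Gamma$ for the strict transform $\Gamma$,
and both terms are nonnegative. The first is at least
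$\epsilon\mult_y\Gamma'$ if $y\notin\Pi$, and the second is at least
$\mult_y\Gamma'$ if $y\in\Pi$. So $\cE'$ is ample.

Now let $\psi:M\to M'$ instead denote a blow-up of a finite set $Z$ in a
projective manifold such that $\cE\cong\psi^*\cE'(-D)$ with $\cE'$
ample, chosen with $|Z|$ maximal. We have $0<|Z|<\rho(M)$. Since $\cE$
is ample,
\begin{equation}\label{two}
\text{all summands of $\cE'$ on a rational curve meeting $Z$ have
degree}\geq2.
\end{equation}
As $K_M+\tau\det\cE=\psi^*(K_{M'}+\tau\det\cE')$, the nef value of
$(M',\cE')$ is at most $\tau$. If it is smaller, we have (12a).
Otherwise choose a ray $R'$ for $(M',\cE')$ as in \S\ref{overview}.

If $R'$ were birational, then $\tau r=n-1$ would put it in the case
$\delta=n-1$, $a=0$. Its exceptional divisor would miss $Z$ by
\eqref{two}, and contracting it would enlarge $Z$. So $R'$ is of fiber
type. Members of its least covering family specialize to a cycle of
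rational curves meeting $Z$. With $\delta$ and $m$ now referring to
$R'$, \eqref{two} gives
\[2(n-1)=2\tau r\leq\delta\leq m+1\leq n+1.\]
If $n=3$, then $M'\cong\PP^3$, $\det\cE'=\cO(2r)$ and $r\leq2$. By
\eqref{two} and Lemma~\ref{trivial}, $\cE'\cong\cO(2)^{\oplus r}$, which
is (12b). If $n=2$, then $r=\tau=1$, and $R'$ contracts $\PP^2$ to a
point or a $\PP^1$-bundle to its base. This gives (12c) or (12d).

\section{The case $\dim S=0$}\label{point}
Here $M=F$ is a Fano manifold with $\Pic M\cong\mathbb{Z}$. In case (I)
we have $A.V=1$, so $A$ generates $\Pic M$. By Theorem~\ref{char}(1),
the values $\delta=n+1,n,n-1,n-2$ give (1), (2), (6), (17). Case (II)
gives (3) or (4) by Theorem~\ref{uniform}. The same theorem and the next
lemma show that (III) gives (13) or (14).

\begin{lemma}\label{chern}
An ample bundle $\cE$ of rank $r\leq n-2$ on $\PP^n$ with
$\det\cE=\cO(r+2)$ has the same type on all lines.
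\end{lemma}
\begin{proof}
The possible types are $(3,1,\dots,1)$ and $(2,2,1,\dots,1)$. Any two
lines meet a third, so it suffices to compare the lines through one
point $x$. Let $W$ be the blow-up of $x$, with exceptional divisor
$\sigma$ and projection $p:W\to\PP^{n-1}$. Let $h$ and $\eta$ be the
hyperplane classes pulled back from $\PP^n$ and $\PP^{n-1}$. Then
$\sigma=h-\eta$, $h\eta=h^2$, and $N=\cO(h)$ in \eqref{ruled}.

Let $\cF$ be the pull-back of $\cE(-1)$ to $W$. For both types,
$\cF(-h)$ has $h^0=2$ and $h^1=0$ on the fibers of $p$. Hence
$\cA=p_*(\cF(-h))$ is a bundle of rank two, say with
$c(p^*\cA)=1+u\eta+v\eta^2$. Restriction to $\sigma$ gives
\[0\to\cA(1)\to p_*\cF\to\cO^{\oplus r}\to0.\]
The evaluation $p^*p_*\cF\to\cF$ is surjective. Its kernel $\cK$ has
type $(-1,-1)$ on the fibers, and $\cK_\sigma=\cA(1)$. So
$\cK\cong(p^*\cA)(\eta-h)$ by \eqref{ruled}, and
$c(\cF)c(\cK)=c((p^*\cA)(\eta))$. Therefore
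\[(c(\cF)-1)\,c(\cK)=c((p^*\cA)(\eta))-c((p^*\cA)(\eta-h))
=2h+(u+1)h^2.\]
Write $c(\cF)-1=hf(h)$ with $\deg f\leq r-1$. Because of the factor $h$,
we may replace $\eta$ by $h$ on the left, which becomes
$hf(h)(1+uh+vh^2)$. This has degree at most $r+2\leq n$, and $h^n\neq0$.
We get an identity of polynomials
\[f(t)(1+ut+vt^2)=2+(u+1)t.\]
Thus $v=0$, and either $u=0$, or $f=2$ and $u=1$. In particular
$u\geq0$.

Consider now the map $\cA\to\cF(-h)_\sigma\cong\cO^{\oplus r}$. At a
line $\ell\ni x$, it evaluates $H^0(\cE(-2)_\ell)$ at $x$. So it is
injective exactly when $\ell$ has type $(2,2,1,\dots,1)$. Its $2\times2$
minors are sections of $\cO(-u)$, so each vanishes everywhere or
nowhere. Hence the type does not depend on $\ell$.
\end{proof}

There remains case (IV). If $r=n-2$, then $-K_M-\det\cE$ has degree one
on $V$. Theorem~\ref{char}(1) then shows that $M\cong\QQ^n$, and $V$ is
the family of lines. If $r=1$, then $n/2=\tau r\geq n-2\geq1$. So either
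$n=3$ and $(M,\cE)\cong(\QQ^3,\cO(2))$, which is in (15), or $n=4$ and
$-K_M=2\det\cE$, which is in (17).

Assume $r\geq2$, so that $V$ is proper. Let $U\to V$ be the universal
$\PP^1$-fibration and $e:U\to M$ the evaluation. Since
$\dim V\geq n+\delta-3$, every component of every fiber $V_x=e^{-1}(x)$
has dimension at least $n-2$. The subbundles $\cO(2)$ on the members of
$V$ form a line subbundle $\cL\subset e^*\cE$. It defines a morphism
$g:U\to\PP(\cE^\vee)$ over $M$, which sends each point of $V_x$ to a
one-dimensional subspace of $\cE_x$.

\begin{lemma}\label{cones}
If $r\leq n-3$, then $g$ is constant on every $V_x$.
\end{lemma}
\begin{proof}
For a closed subvariety $B\subset V_x$, the $\PP^1$-bundle
$U_B=B\times_VU\to B$ has a tautological section $\sigma_B$, which is
mapped to $x$. Let $N_B$ be as in \eqref{ruled}. Then $\det\cE$ pulls
back to $N_B^{r+1}$. The map $U_B\to M$ contracts only the curves in
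$\sigma_B$; this is bend and break, as a generically finite map from a
geometrically ruled surface contracts at most one curve. So in the Stein
factorization $U_B\to X_B\to M$, the cone $X_B$ has dimension
$\dim B+1$, and $\sigma_B$ is the full preimage of one point
$o_B\in X_B$.

Suppose that $g(b)\neq g(b')$ for some $b,b'\in V_x$. Choose a vector
$w$ spanning $g(b)$ and a linear form $\lambda$ on $\cE_x$ that vanishes
on $g(b')$ but not on $w$. Let $B$ be a component of the locus in $V_x$
where $g=g(b)$, and $B'$ a component of the locus where $\lambda$
vanishes on $\cL$. These nonempty loci are locally defined by $r-1$
equations and by one equation. Hence
\[\dim X_B+\dim X_{B'}\geq(n-r)+(n-2)>n.\]
As $M$ is smooth, $X_B\times_MX_{B'}$ contains a complete curve through
$(o_B,o_{B'})$. Lifting it, we find a smooth projective curve $\Gamma$
with maps to $U_B$ and $U_{B'}$ that induce the same nonconstant map
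$\gamma:\Gamma\to M$, and a point $t\in\Gamma$ lying over both
$\sigma_B$ and $\sigma_{B'}$. On $\Gamma$, both $N_B$ and $N_{B'}$ have
degree $d=\deg\gamma^*\cE/(r+1)>0$.

Apply \eqref{ruled} twice. On $U_B$, the vector $w$ trivializes $\cL$
along $\sigma_B$, so $\cL\cong N_B^2$. On $U_{B'}$, the form $\lambda$
is a map $e^*\cE/\cL\to\cO$ along $\sigma_{B'}$, so it extends to a map
$e^*\cE/\cL\to N_{B'}$. On $\Gamma$ we obtain a composite
\[N_B^2\longrightarrow\gamma^*\cE\longrightarrow N_{B'}\]
whose value at $t$ is $\lambda(w)\neq0$. Thus $2d\leq d$, which is
absurd.
\end{proof}

If $r=n-2$ and $n\geq5$, the same conclusion holds, because
$V_x\cong\QQ^{n-2}$ has Picard number one and hence no nonconstant map
to $\PP^{n-3}$.

Suppose that $g$ is constant on every $V_x$. Then $g(U)\to M$ is
bijective, hence an isomorphism, so $\cL$ descends to a line subbundle
$\cL_0\subset\cE$. Lemma~\ref{aw} gives $\cE/\cL_0\cong A^{\oplus(r-1)}$
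with $A.V=1$. Comparing degrees, $\cL_0=A^{\otimes2}$ and $-K_M=nA$.
Thus $(M,A)\cong(\QQ^n,\cO(1))$. The extension splits since $H^1(A)=0$,
and we obtain (15).

The only other possibility is that $M\cong\QQ^4$, $r=2$ and $g$ is
nonconstant on some $V_x$. The outcome is known from Guyot's work (see
\cite[\S4]{MOS}), and here is a direct argument. Viewing $\QQ^4$ as the
Grassmannian of lines in $\PP^3$, we have
$U=\PP(\mathbf{E}_1)\times_M\PP(\mathbf{E}_2)$ for the two spinor
bundles. Each line in $V_x=\PP^1\times\PP^1$ is the pencil through $x$
in a plane of $\QQ^4$. On this plane $\cE$ is $\cO(2)\oplus\cO(1)$ or
$T_{\PP^2}$, so $g$ has degree $0$ or $1$ on the pencil. The bidegree of
$g:V_x\to\PP^1$ is independent of $x$, and it is not $(1,1)$, since the
pull-back of a point has square zero. Hence $g$ induces an isomorphism
$\PP(\mathbf{E}_i)\cong\PP(\cE^\vee)\cong\PP(\cE)$ over $M$ for one $i$.
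Comparing determinants gives $\cE\cong\mathbf{E}_i(2)$, which is (16).

\section{Preliminaries for the case $\dim S>0$}\label{prefib}
Lemma~\ref{four} describes the general fiber. The two results of this
section control the special fibers.

\begin{lemma}\label{curve}
Let $f:X\to C$ be a morphism from a projective manifold onto a smooth
curve, with irreducible fibers and with $-K_X$ relatively ample. If the
general fiber is $\PP^m$ \textup{(}resp.\ $\QQ^m$, $m\geq2$\textup{)},
then some $f$-ample line bundle $H$ embeds every fiber as $\PP^m$
\textup{(}resp.\ as an integral quadric in $\PP^{m+1}$\textup{)}.
\end{lemma}
\begin{proof}
By Tsen's theorem $\mathbb{C}(C)$ is a $C_1$ field, so its Brauer group
vanishes. The class $\cO(1)$ on the geometric generic fiber is Galois
invariant, being a root of $-K$. It is therefore defined over
$\mathbb{C}(C)$, and it extends to a line bundle $H$ on $X$. The generic
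fiber is now a projective space or a quadric over a $C_1$ field. So $f$
has a section, and the irreducible fibers are reduced. The divisor
$K_X+(m+1)H$, resp.\ $K_X+mH$, is equivalent to a combination of fibers,
whence $H$ is $f$-ample. On every fiber $H^m=1$, resp.\ $2$, and
$h^0(H)\geq m+H^m$ by semicontinuity. Apply Theorem~\ref{char}(2).
\end{proof}

We need two more published facts. The target of an elementary
contraction of a projective manifold has rational singularities
\cite[Corollary 7.4]{K1}. A flat proper morphism is a $\PP^m$-fibration
near any fiber isomorphic to $\PP^m$, and such fibrations correspond to
Azumaya algebras of rank $(m+1)^2$ \cite[\S8]{Gr}.

\begin{prop}\label{base}
Let $\psi$ be of fiber type as in \S\ref{overview}, with $s=2$ or $3$.
\begin{enumerate}
\item $S$ has rational Gorenstein singularities, and it is smooth if
 $s=2$.
\item If $\delta=m+1$ and $a<r$, then $\psi$ is a $\PP^m$-fibration
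 outside a finite subset of $S$, which is empty if $s=2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{pullback}, a prime divisor of $M$ that does not dominate
$S$ is the pull-back of a Cartier divisor, necessarily prime. Hence
every prime divisor of $S$ is Cartier. Rational singularities are
Cohen--Macaulay, so $S$ is Gorenstein. Also no divisor of $M$ maps into
codimension two. Thus the fibers of dimension greater than $m$ are
finite in number if $s=3$, and absent if $s=2$.

Put $T=S$ if $s=2$, and let $T$ be a general hyperplane section of $S$
if $s=3$. Then $X=\psi^{-1}(T)$ is smooth, $f:X\to T$ is
equidimensional, and $-K_X$ is $f$-ample. The surface $T$ has Du Val
singularities \cite[5.24, 5.17, 4.20]{KM}. So near any point it is
$\Delta/G$, where $\Delta$ is a ball and the finite group $G$ acts
freely off the origin. Let $X'$ be the normalization of the main
component of $X\times_T\Delta$. The Galois cover
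$X'\to f^{-1}(\Delta/G)$ is unramified in codimension one, hence
unramified by purity. Thus $X'$ is smooth and $G$ acts freely on it. The
equidimensional map $X'\to\Delta$ is then flat, so its central fiber has
$\chi(\cO)=\chi(\cO_F)=1$. As $G$ acts freely on this projective scheme,
$|G|$ divides $1$. So $T$ is smooth and $f$ is flat.

(2) Since $f$ is open, any two points of a fiber are limits of pairs of
points in general fibers $\PP^m$. The lines joining these pairs
subconverge to a cycle of rational curves of $\det\cE$-degree $r+a<2r$,
which must be irreducible. Hence every fiber of $f$ is irreducible.
Apply Lemma~\ref{curve} over a general hyperplane section of $T$. It
follows that $f$ is a $\PP^m$-fibration over an open set $T^\circ$
containing an ample curve. So $T\setminus T^\circ$ is finite.

We extend across this set by the argument of Auslander--Goldman
\cite{AG}. The direct image $\cA$ on $T$ of the corresponding Azumaya
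algebra is reflexive, hence locally free. The map
$\cA\otimes\cA^{\mathrm{op}}\to\mathcal{E}nd(\cA)$ is invertible in
codimension one, hence everywhere. So $\cA$ defines a $\PP^m$-fibration
$X^+\to T$ that agrees with $X$ over $T^\circ$. The manifolds $X$ and
$X^+$ are isomorphic outside codimension two, and both have relatively
ample anticanonical bundle. Both are therefore the Proj of the same
anticanonical algebra over $T$, and $X\cong X^+$.

This settles $s=2$. If $s=3$, then $S$ is smooth along the smooth
Cartier divisor $T$, and $\psi$ is flat there with fibers $\PP^m$. So
$\psi$ is a $\PP^m$-fibration over a neighborhood of the ample divisor
$T$, and the complement of such a neighborhood is finite.
\end{proof}

\section{The case $\dim S>0$}\label{positive}
We are in case (I) or (II) of Lemma~\ref{four}, and $s\leq3$.

Suppose first that $\delta=m+1$ and that $\psi$ is a $\PP^m$-fibration
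over an open subset of $S$. On all fibers over this set, $\det\cE$ is
$\cO(r+a)$. If $a=0$, then $\cE$ is $\cO(1)^{\oplus r}$ on each of them
by Lemma~\ref{trivial}. If $a=1$, it is
$\cO(2)\oplus\cO(1)^{\oplus(r-1)}$ or $T_{\PP^m}$ by
Theorem~\ref{uniform}. The same alternative holds on all these fibers:
for $r=m\geq2$ the two bundles have $c_m=2$ and $c_m=m+1$, and this
number is constant in the family.

Let $s=1$. The fibers are irreducible by \eqref{pullback}. If
$\delta=n$, Lemma~\ref{curve} gives $M=\PP(\psi_*H)$. For $a=0$, the
bundle $\cE\otimes H^{-1}$ is trivial on the fibers, so it equals
$\psi^*\cG$. Twisting $H$ by a sufficiently negative line bundle from
the base makes $\cG$ ample, and we obtain (5). For $a=1$ we obtain (9),
or (10) with $\cL=\psi_*(\cE\otimes H^{-2})$. If $\delta<n$, we are in
case (I). For $\delta=n-1$ we have $F\cong\QQ^m$ by
Theorem~\ref{char}(1), and Lemmas~\ref{curve} and \ref{trivial} give (8)
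in the same way as (5). For $\delta=n-2$ we have (19).

Let $s=2$, so that $S$ is smooth by Proposition~\ref{base}(1). In case
(I), the value $\delta=n-1$ gives (11) by Proposition~\ref{base}(2), and
$\delta=n-2$ gives (21) by Theorem~\ref{char}(1). In case (II) we have
$r=m$. If $m\geq2$, then $a<r$, and Proposition~\ref{base}(2) gives (22)
or (23). If $m=1$, then
$(F,\cE_F)\cong(\PP^1,\cO(2))\cong(\QQ^1,\cO(1))$, which is in (21).

Let $s=3$. Then $a=0$ and $\delta=n-2=m+1$, and Proposition~\ref{base}
gives (24). Theorem~\ref{main} is proved. \qed

\end{document}
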